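\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}


\title{Spectrum of the correlation matrix of crossed Polyakov loops in SU(N) gauge theory on a two dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlations between Polyakov loops that wind around the two cycles of a torus of area $A$ form an infinite symmetric matrix labelled by representations. Kiskis, Narayanan and Sigdel found numerically for SU(2) that its largest eigenvalue, $\lambda_0$, exceeds one and diverges as $A\to0$. We determine this divergence analytically for every SU(N). Each eigenvalue, counted from either end of the spectrum, grows as $A^{-(N-1)^2/4}$, with a coefficient given by an explicit operator that does not depend on the area. For SU(2) we obtain $\lambda_0\simeq\pi^{-1/2}\Gamma(1/4)(2A)^{-1/4}$, the logarithmically small splitting of the levels, and the eigenvectors. We also prove that $\lambda_0$ has a large $N$ transition, although the partition function has none. It is exponentially large in $N^2$ for $A<2\ln3$ and converges to an explicit infinite product for $A>8\ln3$.
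\end{abstract}

\maketitle

\section{Introduction and overview of the results}\label{intro}

Observables of two dimensional gauge theory reduce to finite dimensional group integrals. Migdal~\cite{Migdal} found the heat kernel weight that makes this possible, and Witten~\cite{Witten} expressed crossing Wilson loops through $6j$ symbols. Gross and Taylor~\cite{GT} organized the large $N$ expansion as a sum over surfaces. Douglas and Kazakov~\cite{DK} discovered a large $N$ transition on the sphere. The partition function on the torus has no such transition, since it tends to a finite analytic function of the area~\cite{GT,Lemoine}.

Kiskis, Narayanan and Sigdel~\cite{KNS} considered the Polyakov loops, $T_1$ and $T_2$, along the two cycles of a torus. They derived the continuum correlation matrix
\begin{align}
M_{r_1r_2}(A)&=\langle\chi_{r_1}(T_1)\chi_{r_2}(T_2)\rangle
=\frac1{Z(A)}\sum_r a(r_1,r_2;r)\,e^{-AC_r/N},\label{Mdef}\\
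a(r_1,r_2;r)&=d_r\int dx\,dy\,\chi_r(yxy^{-1}x^{-1})\chi_{r_1}(x)\chi_{r_2}(y),\label{adef}
\end{align}
where
\begin{itemize}
\item $A$ is the dimensionless area and $Z(A)=\sum_re^{-AC_r/N}$.
\item $\chi_r$, $d_r$ and $C_r$ are the character, dimension and quadratic Casimir of the irreducible representation $r$, with $C_f=(N^2-1)/2N$ in the fundamental representation.
\item $dx$ is the normalized Haar measure on SU(N).
\end{itemize}
Their main result came from a numerical diagonalization for SU(2) and $A\ge10^{-3}$. The largest eigenvalue, $\lambda_0(A)$, was found to exceed one and to diverge as $A\to0$, with an eigenvector, $\xi_0$, that spreads over all representations.

Later work controls individual loop averages. L\'evy~\cite{Levy} obtained explicit formulas for them on any oriented compact surface (see also~\cite{Dahlqvist}). Dang and Nohra~\cite{DN} established the zero area limit of the SU(N) measure, including the case of the torus. Dahlqvist and Lemoine~\cite{DL} found the large $N$ limit of normalized traces on the torus. Such results do not determine the spectrum of $M$. For example, every entry of $M$ stays bounded as $A\to0$. We know of no earlier analytic result on the spectrum in either limit.

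We list the positive eigenvalues as $\lambda_0=\lambda_0^+\ge\lambda_1^+\ge\cdots$ and the negative ones as $\lambda_0^-\le\lambda_1^-\le\cdots$, padding with zeros if needed. An elementary argument in Sec.~\ref{operator} shows that $\lambda_0$ is simple and exceeds one for all $N\ge2$ and $A>0$. Our main results are the following.

\begin{itemize}
\item \textbf{Small area, any $N$.} For each fixed $N\ge2$ and $i\ge0$, as $A\to0$,
\be
\lambda_i^\pm(A)=\pm\frac{\sqrt N\,N!}{(2\pi)^{N-1}}
\left(\frac N{2\pi A}\right)^{(N-1)^2/4}\left[\sqrt{\omega_i}+o(1)\right].\label{res1}
\ee
Here $\omega_i=\sup_{\dim E=i+1}\inf_{f\in E,\|f\|=1}\langle f,Lf\rangle$ are the min-max values of the operator with kernel
\be
L(x,x')=\left[\det\left(4-\Ad_x-\Ad_x^{-1}-\Ad_{x'}-\Ad_{x'}^{-1}\right)\right]^{-1/2},\label{Ldef}
\ee
where $\Ad$ is the adjoint representation. It acts on class functions on $\bar G=\mathrm{SU}(N)/Z_N$, with the Riemannian measure of the metric $\tr XX^\dagger$. This operator is bounded and $\inf_i\omega_i>0$, so the exponent in (\ref{res1}) is exact for every $i$.

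\item \textbf{Small area, SU(2).} Denote $\lambda_0^+,\lambda_0^-,\lambda_1^+,\lambda_1^-,\dots$ by $\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_4,\dots$. For each fixed $j$,
\be
\Lambda_j(A)=(-1)^{j-1}\frac{\Gamma(1/4)}{\sqrt\pi\,(2A)^{1/4}}
\left[1-\frac{\pi^2(\pi^2+8\mathcal G)\,j^2+o(1)}{2\ln^2A}\right],\label{res2}
\ee
where $\mathcal G$ is Catalan's constant. With a suitable sign, the normalized eigenvector is
\be
\sum_{\substack{s=0,1,2,\dots\\ 2s+1\le A^{-1/2}}}
\sqrt{\frac8{(2s+1)|\ln A|}}\;
\sin\!\left(\frac{2\pi j\ln(2s+1)}{|\ln A|}\right)\chi_s,\label{res2b}
\ee
up to an error whose $L^2$ norm tends to zero. Here $s$ is the spin, and $j=1$ gives $\xi_0$.

\item \textbf{Large $N$.} Let $q=e^{-A/2}$. If $A>8\ln3$, then
\be
\lim_{N\to\infty}\lambda_0(A)=\prod_{n=1}^\infty\frac{(1-q^n)^2}{(1+q^n)(1-3q^n)},\label{res3}
\ee
and all other eigenvalues tend to zero. If $A<2\ln3$, then
\be
0<\liminf_{N\to\infty}\frac{\ln\lambda_0(A)}{N^2}\le\limsup_{N\to\infty}\frac{\ln\lambda_0(A)}{N^2}<\infty.\label{res4}
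\ee
\end{itemize}

The small area results rest on a uniform estimate for almost commuting matrices, which we prove in Sec.~\ref{commuting}. The three results are then proved in Secs.~\ref{small}, \ref{su2} and~\ref{largeN}.

\section{The correlation matrix as an integral operator}\label{operator}

For matrices we write $[X,Y]=XY-YX$ and $|X|^2=\tr XX^\dagger$. Double bars without a subscript denote $L^2$ norms and operator norms. Equation (\ref{Mdef}) reads $M_{r_1r_2}=\int dx\,dy\,K(x,y)\chi_{r_1}(x)\chi_{r_2}(y)$, where
\be
K(x,y)=\frac{p_A(yxy^{-1}x^{-1})}{Z(A)},\qquad p_A=\sum_rd_r\chi_r\,e^{-AC_r/N}.
\ee
The Laplacian of the metric $|X|^2$ obeys $\Delta\chi_r=-2C_r\chi_r$, so $p_A$ is the heat kernel of $e^{A\Delta/2N}$. It is a smooth, strictly positive class function with $p_A(g^{-1})=p_A(g)$. Hence $K$ is positive and symmetric. It is unchanged by simultaneous conjugation, by $x\to x^{-1}$, and by multiplication of $x$ by an element of the center.

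It follows that $M$ is the matrix, in the basis of characters, of a compact self-adjoint operator on class functions. By the Perron-Frobenius theorem~\cite{RS}, $\lambda_0=\|M\|$ is simple and $\xi_0$ is positive. Applying $M$ to the constant function gives the density of a single Polyakov loop,
\be
\psi(x)=\int dy\,K(x,y)=\frac1{Z(A)}\sum_re^{-AC_r/N}|\chi_r(x)|^2.\label{psi}
\ee
This function has mean one, and it is not constant because $\psi(1)>1$. Therefore
\be
\lambda_0(A)\ge\|\psi\|>1.\label{lower}
\ee
As $A\to\infty$, $K\to1$ uniformly and $\lambda_0\to1$.

We will also need a bound on the coefficients (\ref{adef}). Let $n_i=\int|\chi_r|^2\chi_{r_i}$ be the multiplicity of $r_i$ in $r\otimes\bar r$. Then
\be
|a(r_1,r_2;r)|\le n_1n_2.\label{abound}
\ee
This is an instance of the standard contraction property of unital quantum channels. Let $R(x)$ be the representation matrices of $r$, and let $\mathcal R_xX=R(x)XR(x)^\dagger$ act on $d_r\times d_r$ matrices. Then $\int dx\,\chi_{r_i}(x)\mathcal R_x=\Pi_i/d_{r_i}$, where $\Pi_i$ is an orthogonal projector of rank $n_id_{r_i}$. Take an orthonormal basis, $E_k$, of the range of $\Pi_1$. The integrals over $x$ and then $y$ give
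\be
a(r_1,r_2;r)=\frac{d_r}{d_{r_1}}\int dy\,\chi_{r_2}(y)\sum_k|\tr E_kR(y)|^2
=\frac{\mathrm{Tr}(\Phi\Pi_2)}{d_{r_2}},
\ee
where $\Phi X=(d_r/d_{r_1})\sum_kE_kXE_k^\dagger$. By Schur's lemma, $\sum_kE_kE_k^\dagger$ and $\sum_kE_k^\dagger E_k$ both equal $n_1d_{r_1}/d_r$ times the identity. The Cauchy-Schwarz inequality applied to $\sum_k\tr[(X'E_k)^\dagger E_kX]$ then gives $\|\Phi\|\le n_1$, and (\ref{abound}) follows. For SU(2) this is the inequality $|a|\le1$ that was observed numerically in~\cite{KNS}.

\section{Almost commuting matrices with fixed eigenvalues}\label{commuting}

In Secs.~\ref{commuting}--\ref{su2}, $N$ is fixed, and $C$ and $c$ are positive constants that do not depend on the area or on the matrices. We set $D=N^2-1$ and $\nu=N-1$. For a Hermitian or unitary matrix $x$ with eigenvalues $x_i$, we define
\be
x_{ij}=|x_i-x_j|,\qquad\rho(x)=\max_{i,j}x_{ij}.
\ee
In a basis that diagonalizes $x$, every matrix $Y$ satisfies
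\be
|[x,Y]|^2=\sum_{i,j}x_{ij}^2|Y_{ij}|^2.\label{commnorm}
\ee

\subsection{The probability of a small commutator}

Let $a$ and $b$ be real diagonal $N\times N$ matrices. Let $P_R(a,b)$ be the probability that $|[a,UbU^\dagger]|\le R$ for a Haar distributed unitary $U$. We claim that, for $R\ge1$,
\be
P_R(a,b)\le CR^{N(N-1)}\sum_{w\in S_N}\prod_{i<j}\left(1+a_{ij}\,b_{w(i)w(j)}\right)^{-2}.\label{orbit}
\ee
The point is that $C$ does not depend on how the eigenvalues cluster. The form of the bound was suggested by the estimate of Graczyk and Sawyer~\cite{GS} for the Harish-Chandra-Itzykson-Zuber integral.

We use induction on $N$. Since $P_R(a,b)=P_1(a/R,b)$, it is enough to take $R=1$. The claim is trivial if $a$ is a multiple of the identity, which covers $N=1$. Otherwise we rescale $a$ and $b$ oppositely and reorder, so that $a_1\le\dots\le a_N=a_1+1$. Then $|[a,Y]|\le|Y|$ for all $Y$, and $a_{k+1}-a_k\ge1/N$ for some $k$.

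Let $\mathcal T$ be the set of Hermitian matrices within distance one of the orbit $\{UbU^\dagger\}$. Let $\mathcal T_a$ be the subset on which $|[a,Y]|\le2$. We estimate their volumes in three steps.
\begin{itemize}
\item A random conjugate of any $Y\in\mathcal T$ lies in $\mathcal T_a$ with probability at least $P_1(a,b)$. Hence $P_1(a,b)\le\mathrm{vol}\,\mathcal T_a/\mathrm{vol}\,\mathcal T$.

\item Weyl's integration formula gives
\be
\mathrm{vol}\,\mathcal T\ge c\int_{|e-b|\le1}de\prod_{i<j}e_{ij}^2\ge c\prod_{i<j}(1+b_{ij})^2,\label{tube}
\ee
where $e$ runs over real diagonal matrices. For the second inequality, choose $\delta=\delta(N)$ so that the slabs $e_{ij}<\delta$ cover at most half of any unit ball. On the rest of the ball, $1+b_{ij}\le3+e_{ij}\le(1+3/\delta)e_{ij}$.

\item Split $Y\in\mathcal T_a$ into diagonal blocks, $Y'$ and $Y''$, of sizes $k$ and $N-k$, and an off-diagonal part. By (\ref{commnorm}), the off-diagonal part has norm at most $2N$, and $|[a',Y']|,|[a'',Y'']|\le2$. The Hoffman-Wielandt inequality~\cite{HW} bounds the Euclidean distance between the ordered spectra of two Hermitian matrices by the norm of their difference. So the list of eigenvalues of $Y'\oplus Y''$ lies within $2N+1$ of a permutation, $b_w$, of $b$. Weyl's formula in each block now gives
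\be
\mathrm{vol}\,\mathcal T_a\le C\sum_wP_{2N+3}(a',b_w')\,P_{2N+3}(a'',b_w'')
\prod_{\substack{i<j\\ \text{same block}}}(1+b_{w(i)w(j)})^2.
\ee
\end{itemize}
Dividing by (\ref{tube}) leaves a factor $(1+b_{w(i)w(j)})^{-2}$ for each pair $i\le k<j$. Since $a_{ij}\le1$, this is at most the corresponding factor in (\ref{orbit}). The induction hypothesis for the two blocks supplies the other factors, which proves (\ref{orbit}).

The bound also holds if one or both matrices are unitary. The eigenvalues of a unitary $x$ can be written as $e^{ia_j}$ with all $a_j$ in an interval of length $2\pi(1-1/N)$. Then $ca_{ij}\le x_{ij}\le a_{ij}$, and (\ref{commnorm}) allows us to replace $x$ by $a$. Summing over integer $R$ with Gaussian weights, we obtain, for Hermitian or unitary $x,y$ and any $\epsilon>0$,
\be
\int dU\,e^{-c|[x,UyU^\dagger]|^2/\epsilon^2}\le C\sum_w\prod_{i<j}\left(1+\frac{x_{ij}\,y_{w(i)w(j)}}\epsilon\right)^{-2}.\label{gaussorbit}
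\ee

\subsection{An operator bound}

Let $G$ be the operator on class functions on $\bar G$ with kernel $\epsilon^{-D/2}e^{-c|[x,y]|^2/\epsilon^2}$. For $m\in\mathbb Z$, let $G_m$ be the part of this kernel on which $2^m\le\rho(x)\rho(y)/\epsilon<2^{m+1}$. We claim that
\be
\|G_m\|\le C\,2^{-|m|/3},\qquad\text{and hence}\qquad\|G\|\le C.\label{dyadic}
\ee

Multiplication by $\prod_{i<j}x_{ij}$ maps class functions to symmetric functions on the maximal torus of $\bar G$, isometrically up to a constant. By (\ref{gaussorbit}) and $u/(1+u)^2\le1/(1+u)$, the kernel of $G$ on this torus obeys
\be
\tilde G(x,y)\le C\epsilon^{-\nu/2}\sum_w\prod_{i<j}\left(1+\frac{x_{ij}\,y_{w(i)w(j)}}\epsilon\right)^{-1}.\label{toruskernel}
\ee
Fix $x$. Join two indices that realize $\rho(x)$, and join every other index to whichever of these two has the more distant eigenvalue. The result is a tree with $\nu$ edges, each with $x_{ij}\ge\rho(x)/2$. Keep only these factors in (\ref{toruskernel}). Under the Haar measure of the torus, the ratios $y_{w(i)}/y_{w(j)}$ along the edges of a tree are independent uniform phases. Therefore
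\be
\int_{\rho(y)\le R}dy\,\tilde G(x,y)\le C\epsilon^{-\nu/2}
\left[\frac\epsilon{\rho(x)}\ln\left(1+\frac{\rho(x)R}\epsilon\right)\right]^\nu.
\ee
Taking $R=2^{m+1}\epsilon/\rho(x)$ gives
\be
\int dy\,\tilde G_m(x,y)\,\rho(y)^{-\nu/2}\le C\left[2^{-m/2}\ln(1+2^{m+1})\right]^\nu\rho(x)^{-\nu/2}.
\ee
The kernel is symmetric, so Schur's test with the weight $\rho^{-\nu/2}$ proves (\ref{dyadic}).

Now let $\mathfrak h$ be the space of traceless Hermitian matrices with its Euclidean measure. Define $S$, from conjugation invariant functions on $\mathfrak h$ to class functions on $\bar G$, by
\be
S(x,Y)=e^{-\pi|[x,Y]|^2}.
\ee
The preceding argument applies to $S$ in each of its two variables, with $\epsilon=1$. On $\mathfrak h$, the eigenvalue differences along a tree are linear coordinates and replace the phases. Thus $S$ is bounded. Since $|[x,Y]|^2=\tr Y(2-\Ad_x-\Ad_x^{-1})Y$, a Gaussian integral shows that $SS^\dagger$ is the operator $L$ in (\ref{Ldef}).

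The operator $S$ is not compact. Let $f_\delta$ and $g_\delta$ be the normalized indicator functions of $\{\rho(x)\le\delta\}$ and $\{|Y|\le1/\delta\}$. These sets have volumes of order $\delta^D$ and $\delta^{-D}$, and $|[x,Y]|\le1$ on their product. Hence $\langle f_\delta,Sg_\delta\rangle\ge c$, although $g_\delta\to0$ weakly as $\delta\to0$. It follows that $L$ is not compact either, that is, $\inf_i\omega_i>0$.

\section{Small area limit}\label{small}

Set $\epsilon^2=2\pi A/N$, and let $V$ be the Riemannian volume of SU(N). Near the identity, the short time expansion of the heat kernel~\cite{Molchanov} states that
$\epsilon^Dp_A(g)/V=[1+O(\epsilon^2+\delta^2)]e^{-\pi\delta^2/\epsilon^2}$, where $\delta$ is the distance from $g$ to the identity. On the whole group, the same quantity is at most $Ce^{-c\delta^2/\epsilon^2}$ for $\epsilon\le1$~\cite{LY}. Since $\delta^2=|g-1|^2+O(|g-1|^4)$, we have, uniformly in $g$,
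\be
\epsilon^Dp_A(g)/V=e^{-\pi|g-1|^2/\epsilon^2}+O\!\left(\epsilon^2e^{-c|g-1|^2/\epsilon^2}\right).
\ee
We also have $|yxy^{-1}x^{-1}-1|=|[x,y]|$.

The operator $M$ vanishes on functions that carry a charge under the center. Passing to $\bar G$, with its Riemannian measure, produces a factor $N$. We obtain
\be
M=\frac{N\epsilon^{-D/2}}{Z(A)}\,H,\qquad
H(x,y)=\epsilon^{-D/2}e^{-\pi|[x,y]|^2/\epsilon^2}+O(\epsilon^2)\,G(x,y).\label{MH}
\ee
Up to a factor $1+O(\epsilon^2)$, $Z(A)$ is the sum of $e^{-\epsilon^2|l|^2/4\pi}$ over weights $l$ in the interior of one Weyl chamber. The weight lattice has covolume $N^{-1/2}$, so
\be
Z(A)=\frac{\sqrt N}{N!}\left(\frac{2\pi}\epsilon\right)^\nu[1+O(\epsilon)].\label{Zsmall}
\ee
Because $D-2\nu=(N-1)^2$, the prefactor in (\ref{MH}) is asymptotic to the one in (\ref{res1}). It remains to show that the eigenvalues of $H$ tend to $\pm\sqrt{\omega_i}$. These are the min-max values, from the top and from the bottom, of
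\be
\Sigma=\begin{pmatrix}0&S\\S^\dagger&0\end{pmatrix},
\ee
which acts on pairs of invariant functions in $L^2(\bar G)\oplus L^2(\mathfrak h)$.

By (\ref{dyadic}), $H$ is concentrated where $\rho(x)\rho(y)$ is of order $\epsilon$. At least one of the two loops is then close to the center, and we rescale that one. Let $u_x=\ln\rho(x)/\ln\epsilon$. Let $\vartheta(u)$ equal $0$ for $u\le1/3$, equal $\pi/2$ for $u\ge2/3$, and be linear in between. Put
\be
\zeta_+(x)=\cos\vartheta(u_x),\qquad\zeta_-(x)=\sin\vartheta(u_x).
\ee
On the support of $\zeta_-$ we can write $y=e^{i\epsilon Y}$ with $\epsilon|Y|\le C\epsilon^{1/3}$. The measure there is $\epsilon^D\mathcal J\,dY$ with $\mathcal J=1+O(\epsilon^{2/3})$. The map $(Jf)(Y)=\epsilon^{D/2}\mathcal J^{1/2}f(e^{i\epsilon Y})$, extended by zero outside this chart, preserves norms. Therefore
\be
Wf=(\zeta_+f,\;J\zeta_-f)
\ee
is an isometry, and $W^\dagger\Sigma W$ is the sum of $\zeta_+SJ\zeta_-$ and its adjoint.

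On the same support, (\ref{commnorm}) gives $\epsilon^2|[x,Y]|^2=[1+O(\epsilon^{2/3})]\,|[x,y]|^2$. Hence the kernel of $W^\dagger\Sigma W$ is
\be
[\zeta_+(x)\zeta_-(y)+\zeta_-(x)\zeta_+(y)]\,H(x,y)+O(\epsilon^{2/3})\,G(x,y).
\ee
The square bracket equals $\cos[\vartheta(u_x)-\vartheta(1-u_y)]$. It differs from one by at most $C(u_x+u_y-1)^2$, which is at most $C(|m|+1)^2/\ln^2\epsilon$ on the support of $G_m$. Summing over $m$ with (\ref{dyadic}) gives
\be
\|H-W^\dagger\Sigma W\|\le C/\ln^2\epsilon.\label{unfold}
\ee

The $i$th min-max value of the compression $W^\dagger\Sigma W$ is at most $\sqrt{\omega_i}$. For the opposite inequality, consider a pair $(f,g)$ in which $f$ vanishes near the identity and $g$ has bounded support. It equals $W(f+J^{-1}g)$ for all small $\epsilon$. Such pairs are dense and $\Sigma$ is bounded, so nearly optimal trial spaces of dimension $i+1$ for $\Sigma$ eventually lie in the range of $W$. The $i$th min-max value of $W^\dagger\Sigma W$ therefore tends to $\sqrt{\omega_i}$. The same argument applies to $-\Sigma$. Together with (\ref{unfold}), this proves (\ref{res1}).

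\section{Eigenvalues and eigenvectors for SU(2)}\label{su2}

\subsection{Reduction to one dimension}

Write $x=e^{i\theta\hat n\cdot\vec\sigma}$ with $0\le\theta\le\pi/2$. The measure on conjugacy classes of $\bar G$ is $8\sqrt2\,\pi\sin^2\theta\,d\theta$. If $\gamma$ is the angle between the axes of $x$ and $y$, then $|[x,y]|^2=8\sin^2\theta\sin^2\theta'\sin^2\gamma$. We put $\sin\theta=e^{-v}$ and
\be
h(v)=(1-e^{-2v})^{-1/4}\quad(v>0),\qquad h(v)=0\quad(v\le0).
\ee
The Gaussian term in (\ref{MH}) is then unitarily equivalent to the operator on $L^2((0,\infty),dv)$ with kernel $h(v)k(v+v'+\ln\epsilon)h(v')$, where
\be
k(w)=4\sqrt2\,\pi\,e^{-3w/2}\int_0^\pi d\gamma\,\sin\gamma\,\exp\left(-8\pi e^{-2w}\sin^2\gamma\right)\le Ce^{-|w|/2}.
\ee
The remainder in (\ref{MH}) has norm $O(\epsilon^2)$ by (\ref{dyadic}). Integrating first over $w$ and then over $\gamma$, with $\alpha=3/4+i\tau/2$, we find
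\be
\hat k(\tau)=\int dw\,k(w)e^{-i\tau w}=(2\pi)^{3/2}(8\pi)^{-\alpha}\frac{\Gamma(\alpha)\Gamma(1-\alpha)}{\Gamma(\bar\alpha)}.
\ee
Thus $|\hat k(\tau)|=(\pi/2)^{3/4}|\Gamma(1/4+i\tau/2)|$.

Let $\bar w$ be the mean of the probability density $k/\hat k(0)$. Set $\kappa(w)=k(w+\bar w)/\hat k(0)$ and $\ell=\bar w-\ln\epsilon=\frac12|\ln A|+O(1)$. Let $B$ be the operator on $L^2(\mathbb R)$ with kernel $\kappa(v+v'-\ell)$. Equations (\ref{MH}) and (\ref{Zsmall}) become
\be
M=\frac{\Gamma(1/4)}{\sqrt\pi\,(2A)^{1/4}}\left[\mathcal K+O(\sqrt A)\right],\qquad\mathcal K=hBh,\label{MK}
\ee
with the error measured in operator norm. The operator $B^2$ is convolution with the probability density whose Fourier transform is $|\Gamma(1/4+i\tau/2)/\Gamma(1/4)|^2$. By Euler's beta integral, this density is
\be
\eta(w)=\mathrm{const}\times(\cosh w)^{-1/2}.
\ee
Expanding $\hat\eta=|\hat\kappa|^2$ at $\tau=0$ gives the variance of $\kappa$,
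\be
\sigma^2=\frac14\sum_{n\ge0}\frac1{(n+1/4)^2}=\frac{\pi^2+8\mathcal G}4.\label{variance}
\ee

The problem now resembles that of the extreme eigenvalues of a truncated convolution, solved by Kac, Murdock and Szeg\H{o} and by Widom~\cite{KMS}. There are two differences. The operator $B$ contains the reflection $v\to\ell-v$. Also $h>1$, which could bind a state at the boundary and change the leading constant. We first exclude such a state.

\subsection{Absence of a boundary state}

For $v>0$ define
\be
I(v)=\int_0^\infty dv'\,\eta(v-v')h(v')^2,\qquad I_-(v)=\int_{-\infty}^0dv'\,\eta(v-v').
\ee
The function $e^{-v'/2}\eta(v-v')$ decreases with $v'$. Hence $I_-(v)\ge2\eta(v)$ and, with $t=e^{-v'}$,
\be
\int_0^\infty dv'\,\eta(v-v')[h(v')^2-1]\le\eta(v)\int_0^1\frac{dt}{t^{3/2}}\left(\frac1{\sqrt{1-t^2}}-1\right)\le\eta(v).
\ee
In the last step we replaced $t^{-3/2}$ by $t^{-2}$, after which the integrand has the primitive $(1-\sqrt{1-t^2})/t$. It follows that
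\be
1-I(v)\ge\tfrac12I_-(v)\ge\eta(v).\label{subcritical}
\ee

For a real $g\in L^2(0,\infty)$ of bounded support, let $F=g/h$ for $v>0$ and $F=0$ otherwise. Expanding the square verifies that
\begin{align}
\mathcal E(g)&\equiv\|g\|^2-\|Bhg\|^2\notag\\
&=\frac12\iint dv\,dv'\,\eta(v-v')[F(v)-F(v')]^2h(v)^2h(v')^2+\int_0^\infty dv\,(1-I)g^2.
\end{align}
For $v>0$ we have $h\ge1$ and $1-1/h\le e^{-2v}$. Together with (\ref{subcritical}), these give
\be
\int\frac{d\tau}{2\pi}[1-\hat\eta(\tau)]\,|\hat F(\tau)|^2\le2\mathcal E(g),\qquad
\|g-F\|^2\le C\mathcal E(g).\label{coercive}
\ee
The left side of the first inequality is the Fourier form of $\frac12\iint_{\mathbb R^2}\eta(v-v')[F(v)-F(v')]^2$.

\subsection{The extreme eigenvalues}

For a smooth $\varphi$ with compact support in $(0,1)$, put $\varphi_\ell(v)=\ell^{-1/2}\varphi(v/\ell)$. Suppose that $\varphi(1-u)=\pm\varphi(u)$. The factors $h$ have an exponentially small effect on $\mathcal K\varphi_\ell$, so Taylor's theorem gives, in $L^2$,
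\be
\mathcal K\varphi_\ell=\pm\left[\varphi_\ell+\frac{\sigma^2}{2\ell^2}(\varphi'')_\ell\right]+O(\ell^{-3}).\label{taylor}
\ee
Let $\mu_1,\mu_2,\dots$ be the eigenvalues of $\mathcal K$, ordered in the same way as the $\Lambda_j$. The function $\sin\pi ju$ has parity $(-1)^{j-1}$ under $u\to1-u$. Approximating these sines by trial functions $\varphi$, the min-max principle yields
\be
\limsup_{\ell\to\infty}\ell^2(1-|\mu_j|)\le\tfrac12\sigma^2\pi^2j^2.\label{trial}
\ee

For the converse, fix $j$ and let $f$ be a real normalized eigenfunction with eigenvalue $\mu=\mu_j$. Let $\zeta(v)$ equal one for $v\le0.6\ell$, equal zero for $v\ge0.7\ell$, and be linear in between. Put $g=\zeta f$. The eigenvalue equation gives the usual localization identity,
\be
\mu^2\|g\|^2-\|\mathcal Kg\|^2=\frac12\iint dv\,dv'\,\mathcal K^2(v,v')[\zeta(v)-\zeta(v')]^2f(v)f(v').
\ee
Since $h^2-1$ is integrable on $(0,\infty)$, the kernel of $\mathcal K^2$ is at most $Ch(v)h(v')e^{-|v-v'|/3}$. Schur's test with the weight $h$ then shows that the right side is $O(\ell^{-2})$. Next, $|(Bhg)(v)|\le C\min(1,e^{(v-0.3\ell)/2})$, so $\|\mathcal Kg\|^2-\|Bhg\|^2=O(e^{-c\ell})$. Therefore
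\be
0\le\mathcal E(g)=(1-\mu^2)\|g\|^2+O(\ell^{-2})\le C\ell^{-2},\label{energy}
\ee
where the last step uses (\ref{trial}).

Write $\tilde f(u)=\ell^{1/2}f(\ell u)$, and likewise for $F=g/h$. We have $1-\hat\eta(\tau)\ge c\min(\tau^2,1)$. By (\ref{coercive}) and (\ref{energy}), the squared modulus of the Fourier transform of $\tilde F$ has a bounded integral against $\min(p^2,\ell^2)\,dp$. Also, $\tilde F$ is supported in $[0,0.7]$. Along a subsequence, $\tilde F$ therefore converges in $L^2$ to a function in the Sobolev space $H^1(\mathbb R)$, which must vanish at $u=0$. By the second inequality in (\ref{coercive}), $\tilde f$ has the same limit on $[0,0.6]$.

On $v\ge0.45\ell$, the contribution of $(1-\zeta)f$ to $\mathcal Kf$ is exponentially small. There we have, in $L^2$,
\be
\mu f=\mathcal Kg+o(1)=\mathcal KF+o(1)=hBg+o(1)=BF+o(1).
\ee
In the variable $u$, $B$ converges strongly to the reflection $u\to1-u$. Passing to a subsequence on which $\mu$ converges, we see that $\tilde f$ converges on the whole half line to a unit vector, $\phi$. The same relation shows that $\|g\|$ stays away from zero. Equation (\ref{energy}) then bounds $\ell^2(1-|\mu|)$ from below, and we may assume that this quantity tends to a limit, $E$. The function $\phi$ is supported in $[0,1]$, belongs to $H^1(\mathbb R)$ and has parity $(-1)^{j-1}$.

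Taking the inner product of (\ref{taylor}) with $f$ gives
\be
-\tfrac12\sigma^2\phi''=E\phi,\qquad\phi(0)=\phi(1)=0.
\ee
Thus $\phi$ is a sine with the required parity. Orthogonal eigenfunctions have orthogonal limits, so (\ref{trial}) and induction on $j$ force $\phi=\pm\sqrt2\sin\pi ju$ and $E=\sigma^2\pi^2j^2/2$. These limits do not depend on the subsequence, apart from the sign of $\phi$. Inserting this and (\ref{variance}) into (\ref{MK}) proves (\ref{res2}). The error $O(\sqrt A)$ in (\ref{MK}) is much smaller than the level spacing, which is of order $\ell^{-2}$. The eigenvectors of $M$ therefore have the same limits.

\subsection{Expansion in characters}

An eigenvector $\xi=\sum_sb^s\chi_s$ contains only integer spins. The $b^s$ are the coefficients of $2\pi^{-1/2}\xi\sin\theta=(\tan\theta)^{-1/2}f$ in the orthonormal basis $2\pi^{-1/2}\sin n\theta$, $n=2s+1$, of $L^2([0,\pi/2],d\theta)$.

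First take $f=\varphi_\ell$. With an exponentially small error, we can replace $\sin\theta$ and $\tan\theta$ by $\theta$. The coefficients are then
\be
\frac2{\sqrt{\pi\ell n}}\int_0^\infty dt\,\frac{\sin t}{\sqrt t}\,\varphi\!\left(\frac{\ln n-\ln t}\ell\right)
=\sqrt{\frac2{\ell n}}\left[\varphi\!\left(\frac{\ln n}\ell\right)+O(\ell^{-1})\right].
\ee
The error is uniform in $n$. This follows from the mean value theorem for $t<1$ and from one integration by parts for $t>1$. Summed over odd $n\le e^\ell$, the squares of the main terms tend to $\|\varphi\|^2$, and those of the errors tend to zero. By Parseval's identity, the terms with $n>e^\ell$ are negligible. We now approximate $\sqrt2\sin\pi ju$ uniformly by functions $\varphi$ and use $\ell=\frac12|\ln A|+O(1)$. This proves (\ref{res2b}).

\section{Large $N$ limit}\label{largeN}

In this section the constants do not depend on $N$. Following~\cite{GT,Lemoine}, we shift the highest weight $l_1\ge\dots\ge l_N$ so that $l_{\lceil N/2\rceil}=0$. Its positive and negative entries define a pair of partitions of total size $|r|=\sum_i|l_i|$. We regard $M$ as a matrix indexed by all pairs of partitions, extending it by zeros. We have
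\begin{align}
2C_r&=\sum_il_i^2-\frac1N\Big(\sum_il_i\Big)^2+\sum_kk(N-k)(l_k-l_{k+1}),\notag\\
|r|&=\sum_k\min(k,N-k)(l_k-l_{k+1}).
\end{align}
Hence $C_r/N\ge|r|/4$ always, and $C_r/N\to|r|/2$ for a fixed pair of partitions. In particular, $Z(A)$ is bounded in $N$ and tends to $\mathcal Z=\prod_n(1-q^n)^{-2}$.

The Ricci curvature of SU(N) in our metric is $N/2$. The Bakry-\'Emery theorem~\cite{BGL} then gives the hypercontractive and concentration inequalities
\be
\|e^{(\ln3)\Delta/N}f\|_4\le\|f\|_2,\qquad
\ln\int e^{f-\int f}\le\frac1N\sup|\nabla f|^2,\label{BE}
\ee
the second one for real $f$. Hypercontractivity has been used before to study functions on compact groups and to bound norms of characters~\cite{hyper}.

\subsection{Large area}

Let $a_r$ be the matrix with entries $a(r_1,r_2;r)$. By (\ref{abound}) and the first inequality in (\ref{BE}), its Hilbert-Schmidt norm obeys
\be
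\|a_r\|_{\rm HS}\le\sum_{r_1}n_1^2=\int|\chi_r|^4\le3^{8C_r/N}.
\ee
For $A>8\ln3$, the terms of $ZM=\sum_re^{-AC_r/N}a_r$ therefore have norm at most $e^{-(A-8\ln3)|r|/4}$. This is summable over pairs of partitions, so we may take the limit at each fixed value of $|r|$. It suffices to find the limit of
\be
a^{(k)}=\sum_{|r|=k}a_r.
\ee

We use three known facts. Each holds for fixed degree and all sufficiently large $N$. In that range, the Haar averages over SU(N) and U(N) agree.
\begin{itemize}
\item Give $z_n=\tr x^n$ and $\bar z_n$ degree $n$. The characters with $|r|\le k$ are $N$ independent polynomials in these variables, and they form a basis of the polynomials of degree at most $k$~\cite{Koike}.
\item The Haar average of such a polynomial equals its average over independent centered complex Gaussians $z_n$ of variance $n$~\cite{DS}.
\item The joint cumulant of $m$ traces of fixed words in independent Haar unitaries is $O(N^{2-m})$~\cite{Collins}.
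\end{itemize}
By the first fact and (\ref{abound}), $a^{(k)}_{r_1r_2}$ vanishes unless $|r_1|,|r_2|\le2k$. We only need the limits of finitely many entries for each $k$.

By the first two facts, the characters with $|r|=k$ span the same space as the products of Hermite polynomials of degree $k$. This is the Wick ordering relation of~\cite{GT,Dahlqvist}. Treating $q$ as a formal variable, Mehler's formula gives
\be
\sum_rq^{|r|}\chi_r(z)\overline{\chi_r(z')}=\prod_{n\ge1}\frac1{1-q^{2n}}
\exp\frac{q^n(z_n\bar z_n'+\bar z_nz_n')-q^{2n}(|z_n|^2+|z_n'|^2)}{n(1-q^{2n})}.\label{mehler}
\ee
Set $z_n'=N$, so that $\chi_r(z')=d_r$, and take $z_n=w_n\equiv\tr(yxy^{-1}x^{-1})^n$. Since $a(0,0;r)=1$, we obtain, to any fixed order in $q$,
\be
\sum_kq^ka^{(k)}_{r_1r_2}=\mathcal Z\,\mathbb E_q[\chi_{r_1}(x)\chi_{r_2}(y)],\label{formal}
\ee
where
\be
\mathbb E_q[f]=\frac{\int dx\,dy\,e^{\mathcal S}f}{\int dx\,dy\,e^{\mathcal S}},\qquad
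\mathcal S=\sum_{n\ge1}\frac{q^nN(w_n+\bar w_n)-q^{2n}|w_n|^2}{n(1-q^{2n})}.
\ee

Counting $N=\tr1$ as a trace, every term of $\mathcal S$ is a product of two traces. At a given order in $q$, an $\mathbb E_q$ cumulant of $m$ traces is a finite sum of Haar cumulants whose entries are these $m$ traces and some number, $j$, of such products. By the Leonov-Shiryaev formula~\cite{LS}, each of these is a sum over those partitions of the $m+2j$ traces that become connected when the $j$ pairs are joined. A partition contributes the product of the cumulants of its blocks. It has at most $j+1$ blocks, so its contribution is $O(N^{2(j+1)-m-2j})=O(N^{2-m})$.

Apply this to the variables $\tr x^{\pm n}$ and $\tr y^{\pm n}$. Order by order in $q$, their second cumulants are bounded and their higher cumulants tend to zero. Their means vanish, and so do all covariances between an $x$ trace and a $y$ trace, because the center acts on $x$ and $y$ separately. The expansion of moments in cumulants now gives
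\be
\mathbb E_q[\chi_{r_1}(x)\chi_{r_2}(y)]-\mathbb E_q[\chi_{r_1}(x)]\,\mathbb E_q[\chi_{r_2}(y)]\to0.\label{factor}
\ee

The single averages follow from $a(r_1,0;r)=\int|\chi_r|^2\chi_{r_1}$ and from (\ref{mehler}) with $z'=z$. They equal the Gaussian averages, $\psi_{r_1}$, of $\psi_\infty\chi_{r_1}$, where
\be
\psi_\infty=\prod_{n\ge1}\frac{1-q^n}{1+q^n}\exp\frac{2q^n|z_n|^2}{n(1+q^n)}.
\ee
This is the thermal distribution familiar from the free boson description of the theory~\cite{Douglas}. It changes the variance of $z_n$ to $n(1+q^n)/(1-q^n)$, so each $\psi_r$ is analytic for $|q|<1$.

Equations (\ref{formal}) and (\ref{factor}) identify the limit of $a^{(k)}_{r_1r_2}$ as the coefficient of $q^k$ in $\mathcal Z\psi_{r_1}\psi_{r_2}$. For $A>8\ln3$, $M$ therefore converges in Hilbert-Schmidt norm to the rank one matrix $\psi_{r_1}\psi_{r_2}$. Its nonzero eigenvalue is $\sum_r\psi_r^2$, which is the Gaussian average of $\psi_\infty^2$. The mode $n$ contributes the factor
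\be
\left(\frac{1-q^n}{1+q^n}\right)^2\left(1-\frac{4q^n}{1+q^n}\right)^{-1}=\frac{(1-q^n)^2}{(1+q^n)(1-3q^n)}.
\ee
This proves (\ref{res3}).

\subsection{Small area}

The upper bound in (\ref{res4}) follows from $\lambda_0\le p_A(1)$. The Li-Yau inequality~\cite{LY} gives $p_A(1)\le2^{D/2}e^{N\,\mathrm{diam}^2/2A}p_{2A}(g)$ for all $g$, where the squared diameter of SU(N) is $O(N)$. Integrating over $g$ yields $\ln\lambda_0=O(N^2)$.

For the lower bound, let $\mathcal P=e^{A\Delta/4N}$ be the evolution through half of the area. For a class function $\phi$, the Cauchy-Schwarz inequality and (\ref{psi}) give $|\mathcal P\phi(x)|^2\le\|\phi\|_2^2\,Z\psi(x)$. Combining this with (\ref{lower}) and H\"older's inequality, we have, for any positive class functions $\phi$ and $\phi'$,
\be
\sqrt{Z\lambda_0}\ge\frac{\|\mathcal P\phi\|_4}{\|\phi\|_2}\ge\frac{\langle\phi',\mathcal P\phi\rangle}{\|\phi\|_2\,\|\phi'\|_{4/3}}.\label{test}
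\ee
We take exponentials of $F=\tr x+\tr x^{-1}$ as test functions, as in Nelson's proof of the sharpness of Gaussian hypercontractivity~\cite{Nelson}.

Let $N\ge3$, and let $x_t$, $t\in\mathbb R$, be the stationary Brownian motion with generator $\Delta/2N$. For $0<\delta\le1$ and $|\beta|,|\beta'|\le4\delta$, put $Y=N[\beta F(x_0)+\beta'F(x_{A/2})]$. We claim that, uniformly in $N$,
\be
\ln\mathbb E\,e^Y=N^2\left[\beta^2+\beta'^2+2\varrho\beta\beta'+O(\delta^3)\right],\qquad
\varrho=e^{-AC_f/2N}\ge e^{-A/4}.\label{laplace}
\ee
The quadratic part is $\frac12\mathbb EY^2$, because $\int F^2=2$ and $\mathcal PF=\varrho F$.

By It\^o's formula, $dF=-(C_f/N)F\,dt+d\mathcal M_t$. The martingale $\mathcal M$ has quadratic variation $\Theta(x_t)\,dt$, where
\be
\Theta=\frac{|\nabla F|^2}N=2-\frac2N\mathrm{Re}\,\tr x^2-\frac4{N^2}(\mathrm{Im}\,\tr x)^2,\qquad|\nabla\Theta|^2\le\frac CN.
\ee
Solving the linear equation for $F$ gives $Y=\int g(t)\,d\mathcal M_t$, with a deterministic $g$ that obeys $\int g^2dt\le C\delta^2N^2$. Let $Q=\int g(t)^2\Theta(x_t)\,dt$. This variable is bounded, so $\mathbb Ee^{sY-s^2Q/2}=1$ for all real $s$. Also $\mathbb EQ=\mathbb EY^2$. Jensen's inequality for the integral over $t$, followed by the second inequality in (\ref{BE}), gives
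\be
\ln\mathbb E\,e^{s(Q-\mathbb EQ)}\le Cs^2\delta^4N^2.\label{Qconc}
\ee
H\"older's inequality with the exponents $p=1+\delta$ and $p'=1+1/\delta$ yields
\be
\left(\mathbb E\,e^{-p'Q/2p^2}\right)^{-p/p'}\le\mathbb E\,e^Y\le\left(\mathbb E\,e^{pp'Q/2}\right)^{1/p'}.
\ee
Here we used the martingale identity with $s=1/p$ on the left and with $s=p$ on the right. By (\ref{Qconc}), the logarithms of both bounds are $\frac12\mathbb EQ+O(\delta^3N^2)$. This proves (\ref{laplace}).

Now choose $\phi=e^{\delta NF}$ and $\phi'=e^{3\varrho\delta NF}$. All three quantities on the right of (\ref{test}) are given by (\ref{laplace}), and
\be
\frac{\ln(Z\lambda_0)}{2N^2}\ge\left[(1+15\varrho^2)-2-12\varrho^2\right]\delta^2-C\delta^3
\ge\left(3e^{-A/2}-1\right)\delta^2-C\delta^3.
\ee
If $A<2\ln3$, the right side is positive for a small $\delta$ that does not depend on $N$. Since $Z$ is bounded, this completes the proof of (\ref{res4}).

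\section{Discussion}

We have determined the extreme eigenvalues of the correlation matrix of two crossed Polyakov loops at small area for every SU(N), and its largest eigenvalue in two ranges of area at large $N$. The results account for the observations of~\cite{KNS} and add the following points.
\begin{itemize}
\item The divergence as $A\to0$ comes from configurations in which the product of the distances of the two loops from the center is of order $\sqrt A$. Many scales satisfy this condition, and the number of eigenvalues larger than one grows without bound.

\item For SU(2), the extreme eigenvalues alternate in sign, and their ratios to $\lambda_0$ tend to $\pm1$. The approach is slow. The coefficient of $j^2/\ln^2A$ in (\ref{res2}) is about $85$, while $\ln^2A$ is only about $48$ at $A=10^{-3}$. The areas studied in~\cite{KNS} are thus far from the asymptotic regime.

\item The spreading of $\xi_0$ over the representations of SU(2) is not uniform. By (\ref{res2b}), the spins $s\le A^{-u/2}$ carry a limiting fraction $u-(\sin2\pi u)/2\pi$ of its squared norm, for $0\le u\le1$. The weight per unit $\ln s$ peaks at $s\sim A^{-1/4}$.

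\item The inequality $\lambda_0>1$ does not by itself signal a correlation between the loops. For $A>8\ln3$ and $N\to\infty$ the matrix $M$ factorizes, and $\lambda_0$ exceeds one only because each loop deviates from the Haar distribution.

\item No limit of $N^{-2}\ln\lambda_0(A)$ can be analytic for all $A>0$, since it vanishes at large area and is positive at small area. This transition belongs to the observable and does not appear in $Z(A)$.
\end{itemize}

Two questions remain open. We have not evaluated the constants $\omega_i$ in closed form for $N\ge3$, and we do not know whether a boundary state of the kind excluded in Sec.~\ref{su2} occurs there. We have also not located the transition within the interval $2\ln3\le A\le8\ln3$. The product (\ref{res3}) has its first pole at the lower end of this interval, but our arguments do not show that it remains valid down to that point.

\end{document}
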